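\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\spd}{\mathcal{P}}
\newcommand{\sym}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}[1]{\mathcal{G}_{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{trace}

\begin{document}

\title[Wald Space is Geodesic]{A Short Proof that Wald Space is a Geodesic Riemann Stratified Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wald space represents phylogenetic forests by their correlation matrices and measures paths of forests in the affine invariant metric. Lueg, Garba, Nye and Huckemann proved that it is a geodesic Riemann stratified space. We give a short proof from the definitions. Deleting and contracting edges shows that wald space is closed and star shaped in the positive definite cone, so shortest paths exist by the Arzel\`a--Ascoli theorem. Taking logarithms of the matrix entries turns each cell into an open subset of a linear space, and Whitney's condition (A) then follows by continuity. Split systems, the four-point condition and the partial order on forests are not needed. The same coordinates also give Whitney's condition (B), which those authors conjectured.
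\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

To average or compare phylogenetic trees one needs a metric space of trees, preferably one in which distances are realized by paths. The best known example is due to \citet{BHV}. A different construction attaches a weight in $[0,1]$ to each edge and records, for each pair of taxa, the product of the weights on the path between them. This gives the \emph{edge-product space}, which \citet{MS} showed to be a finite CW complex with cells indexed by forests. \citet{EHS} placed it in the wider setting of images of cubes under monomial maps.

The \emph{wald space} of \citet{GNLH} keeps those forests in which no two taxa coincide. Their matrices of edge products are positive definite, so the affine invariant metric assigns a length to each path of forests. Garba et al.\ showed that the resulting distance is finite and asked whether it is always attained. The main theorem of \citet[Theorem~4.2.1]{LGNH} says that it is: wald space is a geodesic metric space. That paper also proves that this distance induces the matrix topology, and that wald space is contractible, Whitney stratified of type (A) and Riemann stratified.

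\subsection{Contribution of this paper}

We reprove the existence of geodesics in Theorem~\ref{thm:geodesic}, and the accompanying statements in Corollary~\ref{cor:closed} and Theorems~\ref{thm:whitney}, \ref{thm:topology} and~\ref{thm:riemann}. No result on phylogenetic trees is assumed.

As in \citet{LGNH}, geodesics come from compactness, once wald space is known to be closed and connected by paths of finite length. There, closedness is deduced from a description of wald space by equations and inequalities, which rests on the theorem that the four-point condition characterizes tree metrics \citep[Theorem~7.2.6]{SS}. The embedding and the finiteness of distances are quoted from \citet{GNLH}, and the proof ends with a completeness result of \citet{HK} and two versions of the Hopf--Rinow theorem. The simplification here is that no description by equations is needed. A limit of weighted forests already comes with a forest, whose weights may have degenerated to $0$ or $1$, and one only has to tidy it up (Lemma~\ref{lem:reduce}). This one lemma gives closedness, finiteness of distances, contractibility and the equality of the topologies.

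For the stratification, \citet[Sections~3.2 and~3.3]{LGNH} develop a partial order on split systems, prove a lemma in thirteen parts about it, and compare derivatives case by case. We replace this by the observation that the tangent space of a cell at $P$ is the entrywise product of $P$ with a linear space that does not depend on $P$. One further estimate proves condition (B), which they left open and for which we know of no earlier proof.

Several ingredients are borrowed. The moves in Lemma~\ref{lem:reduce} underlie the cell structure of \citet{MS} and are essentially the gluing rules of \citet[Section~2.4]{GNLH}. A version of that lemma is derived from the tree metric theorem in \citet[Lemma~3.1.10]{LGNH}. The linear contraction in Corollary~\ref{cor:closed} and the use of segments in Theorem~\ref{thm:topology} also come from that paper. Lemma~\ref{lem:pd} uses the random cluster model on a tree \citep[see][]{MoS}, and Lemma~\ref{lem:inj} is the classical fact that a tree is determined by the distances between its labels \citep[see][]{Bun}. Logarithmic coordinates are standard for monomial maps \citep{EHS}. Our approach to the Whitney conditions is modelled on the familiar regularity of stratifications by orbits; see \citet{LS} for condition (A). The final compactness argument is the usual one for shortest paths \citep[Section~2.5]{BBI}.

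Section~\ref{sec:def} defines wald space, Section~\ref{sec:top} treats its topology and stratification, and Section~\ref{sec:geo} its metric. Section~\ref{sec:disc} has closing remarks. A reader interested only in geodesics can go directly from Section~\ref{sec:closed} to Section~\ref{sec:geo}.

\subsection{Notation}\label{sec:notation}

We use the following conventions and textbook facts.
\begin{enumerate}
\item The set of \emph{labels} is $L=\{1,\dots,N\}$, where $N\ge2$.
\item $\sym$ is the space of real symmetric $N\times N$ matrices with its Euclidean norm, $\spd\subset\sym$ is the open convex cone of positive definite matrices, and $I$ is the identity matrix.
\item $\spd$ carries the Riemannian metric $g_P(X,Y)=\tr(P^{-1}XP^{-1}Y)$, with distance $d_\spd$ and path length $L_\spd$. This distance induces the Euclidean topology. Its closed balls are compact, since $d_\spd(I,P)^2=\sum_i(\log\mu_i)^2$, where the $\mu_i$ are the eigenvalues of $P$ \citep[Section~6.1]{Bha}.
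\item A continuous path of finite length $r$ can be reparametrized as an $r$-Lipschitz map on $[0,1]$. By the Arzel\`a--Ascoli theorem, a sequence of maps from $[0,1]$ to a compact metric space with a common Lipschitz constant has a uniformly convergent subsequence.
\item $X\odot Y$ is the entrywise product. The functions $\exp$ and $\log$ always act \emph{entrywise} on vectors and matrices, with the convention $\log0=0$.
\end{enumerate}

\section{Definition of Wald Space via Edge Products}\label{sec:def}

\subsection{From a Graph Viewpoint}

\begin{definition}
An \emph{$L$-forest} is a finite acyclic graph $H$ whose vertex set contains $L$. Its edge set is denoted by $E_H$. It is \emph{reduced} if all vertices outside $L$ have degree at least $3$. Isomorphisms of $L$-forests are required to fix each label. A \emph{wald} is an isomorphism class of reduced $L$-forests $H$ with edge lengths $\ell\in(0,\infty)^{E_H}$.
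\end{definition}

A forest has no more vertices of degree at least $3$ than vertices of degree $1$. So a reduced $L$-forest has at most $2N$ vertices, and there are finitely many of them up to isomorphism. In place of lengths we use the \emph{weights} $x_e=\exp(-\ell_e)\in(0,1)$, which are $1-\lambda_e$ in the notation of \citet{LGNH}.

\subsection{From a Matrix Viewpoint}

For any $L$-forest $H$, define a polynomial map $\phi_H\colon\RR^{E_H}\to\sym$ by
\[
\phi_H(x)_{uv}=\prod_{e\text{ on the path from $u$ to $v$}}x_e
\]
if $u,v\in L$ lie in the same component, and by $\phi_H(x)_{uv}=0$ otherwise. The diagonal entries are empty products and equal $1$. The next two lemmas show that $(H,x)\mapsto\phi_H(x)$ maps the set of w\"alder injectively into $\spd$.

\begin{lemma}\label{lem:pd}
If $x\in(0,1)^{E_H}$, then $\phi_H(x)\in\spd$.
\end{lemma}

\begin{proof}
Keep each edge $e$ independently with probability $x_e$. Let $M_{uv}$ be $1$ if the labels $u,v$ are then connected and $0$ otherwise. The matrix $M$ consists of all-one diagonal blocks, up to a permutation of $L$, so it is positive semidefinite. With positive probability no edge is kept and $M=I$. Hence its expectation $\phi_H(x)$ is positive definite.
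\end{proof}

\begin{lemma}\label{lem:inj}
Let $H,K$ be reduced, with weights $x,y$ in $(0,1)$. If $\phi_H(x)=\phi_K(y)$, then some isomorphism $H\to K$ carries $x$ to $y$. If also $H=K$, then $x=y$.
\end{lemma}

\begin{proof}
Every component contains a label, and the nonzero entries show which labels share a component. So we may assume that $H$ and $K$ are trees. Let $d$ be the path metric on the vertices of $H$ for the lengths $-\log x_e$. On $L$ it is given by $-\log\phi_H(x)$.

For $a,b,c\in L$, let $m_H(a,b,c)$ be the \emph{median}, the vertex common to the three paths between them. Every vertex is a median: a label $a$ is $m_H(a,a,a)$, and any other vertex is the median of labels in three of its branches. For $m=m_H(a,b,c)$ and any vertex $w$,
\begin{align*}
2d(a,m)&=d(a,b)+d(a,c)-d(b,c),\qquad\text{and similarly for }d(b,m),\\
d(m,w)&=\max\{d(a,w)-d(a,m),\ d(b,w)-d(b,m)\},
\end{align*}
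the latter because $m$ lies on at least one of the paths from $w$ to $a$ and to $b$. Taking for $w$ first a label and then another median expresses the distance between any two medians in terms of the matrix. Thus $m_H(a,b,c)\mapsto m_K(a,b,c)$ is a well defined isometry between the vertex sets. It fixes $L$, and it is the identity if $H=K$. It preserves edges, because two distinct vertices are adjacent exactly when no third vertex lies metrically between them.
\end{proof}

We may therefore identify each wald with its matrix.

\begin{definition}
The \emph{grove} of a reduced $L$-forest $H$ is $\G H=\phi_H\big((0,1)^{E_H}\big)$. \emph{Wald space} $\W\subset\spd$ is the union of the finitely many, pairwise disjoint groves, with the subspace topology.
\end{definition}

\section{Topology and Stratification}\label{sec:top}

\subsection{Closedness and Contractibility}\label{sec:closed}

\begin{lemma}\label{lem:reduce}
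Let $H$ be any $L$-forest and $x\in[0,1]^{E_H}$. If $\phi_H(x)\in\spd$, then $\phi_H(x)\in\W$.
\end{lemma}

\begin{proof}
Delete the edges of weight $0$ and contract those of weight $1$. No two labels $u\ne v$ are merged, for otherwise $\phi_H(x)_{uv}=1$ and a principal $2\times2$ minor would vanish. Next, as long as there is an unlabelled vertex of degree at most $2$, remove it. If it has one edge, discard that edge. If it has two, replace them by a single edge carrying the product of their weights. None of these moves changes the matrix, and they end in a reduced $L$-forest with weights in $(0,1)$.
\end{proof}

\begin{corollary}\label{cor:closed}
$\W$ is closed in $\spd$ and star shaped about $I$. In particular, it is contractible.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:reduce}, $\W$ is the intersection of $\spd$ with the union of the finitely many compact sets $\phi_H\big([0,1]^{E_H}\big)$, $H$ reduced. So it is closed in $\spd$.

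Given $P\in\W$ and $t\in[0,1]$, move each label in the forest of $P$ to a new vertex, joined to its old position by an edge of weight $\sqrt t$. The new $L$-forest has matrix $tP+(1-t)I$. This lies in $\spd$ by convexity, hence in $\W$ by Lemma~\ref{lem:reduce}.
\end{proof}

\subsection{Groves and Their Boundaries}

For reduced $H$, let $J_H=\phi_H(1,\dots,1)$. This matrix of zeros and ones marks the nonzero entries of every member of $\G H$. Let $V_H\subseteq\sym$ be the linear span of $\{\log P\colon P\in\G H\}$. Closures are taken in $\W$.

\begin{lemma}\label{lem:tangent}
For reduced $H$, the map $\phi_H$ is a smooth embedding of $(0,1)^{E_H}$, and $T_P\G H=P\odot V_H$ for all $P\in\G H$.
\end{lemma}

\begin{proof}
On the open cube, $\log\phi_H(x)=D(\log x)$, where the linear map $D\colon\RR^{E_H}\to\sym$ sums coordinates along paths and gives $0$ for labels in different components. By Lemma~\ref{lem:inj}, $D$ is injective on the open set $(-\infty,0)^{E_H}$, so it is a linear isomorphism onto $V_H$. Now $\phi_H(x)=J_H\odot\exp(D(\log x))$. On the space of matrices that vanish wherever $J_H$ does, $X\mapsto J_H\odot\exp X$ is a smooth embedding, and its differential at $\log P$ is $X\mapsto P\odot X$.
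\end{proof}

\begin{lemma}\label{lem:boundary}
The set $\overline{\G H}\setminus\G H$ is a union of groves of smaller dimension than $\G H$. If $\G K\subseteq\overline{\G H}$, then
\begin{equation}\label{eq:inclusion}
V_K\subseteq J_K\odot V_H.
\end{equation}
\end{lemma}

\begin{proof}
By compactness, a point of $\overline{\G H}\setminus\G H$ has the form $\phi_H(x)$ with $x$ on the boundary of $[0,1]^{E_H}$. Let $Z$ be the open face containing $x$, that is, the set of points of the cube with zeros and ones in exactly the same places as $x$. The moves of Lemma~\ref{lem:reduce} can be made simultaneously for all $z\in Z$. They give one reduced forest $K$ with
\[
\phi_H(z)=\phi_K(y),\qquad y_f=\prod_{e\in R_f}z_e\quad(f\in E_K),
\]
where the $R_f$ are disjoint nonempty subsets of $\{e\colon0<x_e<1\}$. As $z$ runs through $Z$, the point $y$ runs through all of $(0,1)^{E_K}$. Hence $\phi_H(x)\in\G K=\phi_H(Z)\subseteq\overline{\G H}$ and $|E_K|\le\dim Z<|E_H|$.

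If $P\in\G K$ is the limit of $Q_n\in\G H$, then $\log P=\lim J_K\odot\log Q_n$ lies in the linear space $J_K\odot V_H$. This proves \eqref{eq:inclusion}.
\end{proof}

\subsection{Whitney Stratification}

\begin{definition}\label{def:whitney}
A subset of a Euclidean space is \emph{stratified} by a finite partition into submanifolds $S_i$ of distinct dimensions if $S_i\subseteq\overline{S_j}$ whenever $S_i$ meets $\overline{S_j}$. It is \emph{Whitney stratified of type} (A), respectively (B), if the following holds whenever $Q_n\in S_j$ tends to $P\in S_i$ and $T_{Q_n}S_j$ tends to a subspace $T$ in the Grassmannian:
\begin{itemize}
\item[(A)] $T_PS_i\subseteq T$;
\item[(B)] if $P_n\in S_i\setminus\{Q_n\}$ tends to $P$ and the lines $\RR(Q_n-P_n)$ converge, then their limit lies in $T$.
\end{itemize}
\end{definition}

Convergence in the Grassmannian is convergence of orthogonal projections. So $T$ contains every limit of vectors chosen from the spaces $T_{Q_n}S_j$.

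\begin{theorem}\label{thm:whitney}
Let $S_i$ be the union of the groves of dimension $i$. With the strata $S_0,\dots,S_{2N-3}$, wald space is Whitney stratified of types \textup{(A)} and \textup{(B)}.
\end{theorem}

\begin{proof}
\emph{The strata.} By Lemma~\ref{lem:boundary}, each of the finitely many groves in $S_i$ is closed in $S_i$, hence also open in it. So $S_i$ is a submanifold. By the same lemma, $S_i$ can meet $\overline{S_j}$ only if $i\le j$. For the converse, enlarge a reduced forest $K$ by one edge in one of the following ways:
\begin{itemize}
\item join two labels in different components;
\item move a label of degree at least $2$ to a new vertex attached to its old position;
\item split an unlabelled vertex of degree at least $4$ into two adjacent vertices of degree at least $3$.
\end{itemize}
The result $H$ is reduced. Letting the new weight tend to $0$ in the first case and to $1$ in the others shows that $\G K\subseteq\overline{\G H}$. Repeated enlargement must stop, and it stops only at a binary tree with leaf set $L$, which has $2N-3$ edges. Thus the dimensions are $0,\dots,2N-3$, and $S_i\subseteq\overline{S_j}$ whenever $i\le j\le2N-3$.

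Now let $Q_n$, $P$ and $T$ be as in Definition~\ref{def:whitney}. Passing to a subsequence, assume that all $Q_n$ lie in one grove $\G H$. Let $\G K$ be the grove of $P$ and put $J=J_K$. By Lemma~\ref{lem:boundary}, $\G K\subseteq\overline{\G H}$, so \eqref{eq:inclusion} applies.

\emph{Condition \textup{(A)}.} Since $P\odot J=P$, we have $T_P\G K=P\odot V_K\subseteq P\odot V_H$. For $X\in V_H$, the vector $P\odot X$ is the limit of $Q_n\odot X\in T_{Q_n}\G H$, so it lies in $T$.

\emph{Condition \textup{(B)}.} For large $n$ we have $P_n\in\G K$ and $0<\delta_n:=\|Q_n-P_n\|<1$. Put $\eps_n=-1/\log\delta_n$, so that $\delta_n\le\eps_n\to0$. It suffices to find $X_n\in V_H$ with
\begin{equation}\label{eq:secant}
Q_n\odot X_n=Q_n-P_n+O(\eps_n\delta_n),
\end{equation}
for then every cluster point of the unit vectors $(Q_n-P_n)/\delta_n$ lies in $T$. Fix a linear right inverse $\sigma\colon J\odot V_H\to V_H$ of the map $X\mapsto J\odot X$, and set
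\[
Y_n=(1+\eps_n)\,J\odot\log Q_n-\log P_n,\qquad X_n=\sigma(Y_n)-\eps_n\log Q_n.
\]
Here $Y_n\in J\odot V_H$ by \eqref{eq:inclusion}, so $X_n$ is defined and lies in $V_H$. The entries of $P_n$ and $Q_n$ marked by $J$ have positive limits and differ by at most $\delta_n$. Hence $Y_n$ and $\sigma(Y_n)$ are $O(\eps_n)$.

Let $p,q,\xi$ be the entries of $P_n,Q_n,X_n$ in position $(u,v)$. If $J_{uv}=1$, then
\[
q\xi=q\log(q/p)=q-p+O(\delta_n^2).
\]
If $J_{uv}=0$, then $p=0$ and $q=s\delta_n$ for some $s\in[0,1]$, so
\[
q\xi=-\eps_nq\log q+O(\eps_n\delta_n)=q-\eps_n\delta_n\,s\log s+O(\eps_n\delta_n).
\]
As $s\log s$ is bounded on $[0,1]$, this proves \eqref{eq:secant}.
\end{proof}

\section{Information Geometry}\label{sec:geo}

\subsection{The Intrinsic Metric}

For $P,Q\in\W$, let $d_\W(P,Q)$ be the infimum of $L_\spd(\gamma)$ over all continuous paths $\gamma\colon[0,1]\to\W$ from $P$ to $Q$.

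\begin{theorem}\label{thm:topology}
The function $d_\W$ is a finite metric, and it induces the topology of $\W$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:closed}, every wald is joined to $I$ by a segment in $\W$. This is a smooth path in $\spd$ on a compact interval, so it has finite length. Hence $d_\spd\le d_\W<\infty$, and $d_\W$ is a metric.

It remains to show that $d_\W(P_n,P)\to0$ if $P_n\to P$ in $\W$, and it suffices to find, for every such sequence, a subsequence with this property. So we may assume that $P_n=\phi_H(x_n)$ for a single $H$, with $x_n\to x$ in $[0,1]^{E_H}$. Then $P=\phi_H(x)$. Choose a closed ball $U\subseteq\RR^{E_H}$ about $x$ with $\phi_H(U)\subset\spd$. On $U$, the differential of $\phi_H$, measured with $g$, is bounded by a constant $C$. For large $n$, the segment from $x_n$ to $x$ lies in $U\cap[0,1]^{E_H}$, so its image lies in $\W$ by Lemma~\ref{lem:reduce}. Therefore $d_\W(P_n,P)\le C\|x_n-x\|\to0$.
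\end{proof}

\subsection{Geodesics and Riemann Stratification}

\begin{theorem}\label{thm:geodesic}
$(\W,d_\W)$ is a geodesic metric space: for all $P,Q\in\W$ there is a path $\gamma\colon[0,1]\to\W$ from $P$ to $Q$ such that
\[
d_\W\big(\gamma(s),\gamma(t)\big)=|s-t|\,d_\W(P,Q)\qquad\text{for all }s,t\in[0,1].
\]
\end{theorem}

\begin{proof}
Let $r=d_\W(P,Q)<\infty$. Choose paths $\gamma_n$ in $\W$ from $P$ to $Q$ of lengths $r_n\to r$, parametrized on $[0,1]$ to be $r_n$-Lipschitz for $d_\spd$. They all lie in the intersection of $\W$ with one closed $d_\spd$-ball, which is compact by Corollary~\ref{cor:closed}. By the Arzel\`a--Ascoli theorem, a subsequence converges to a path $\gamma$ in $\W$ from $P$ to $Q$, and $\gamma$ is $r$-Lipschitz for $d_\spd$. So for $s\le t$,
\[
d_\W\big(\gamma(s),\gamma(t)\big)\le L_\spd\big(\gamma|_{[s,t]}\big)\le r(t-s).
\]
The bounds for $[0,s]$, $[s,t]$ and $[t,1]$ add up to $r=d_\W(P,Q)$. By the triangle inequality, each is an equality.
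\end{proof}

\begin{definition}
A Whitney stratified space of type (A), with a Riemannian metric $g^i$ on each stratum $S_i$, is \emph{Riemann stratified} if, for all $Q_n$, $P$, $T$ as in Definition~\ref{def:whitney}, the forms $g^j_{Q_n}$ converge to a bilinear form $g^*$ on $T$ that extends $g^i_P$. Convergence means that $g^j_{Q_n}(X_n,Y_n)\to g^*(X,Y)$ whenever $X_n,Y_n\in T_{Q_n}S_j$ tend to $X,Y$.
\end{definition}

\begin{theorem}\label{thm:riemann}
With the restrictions of $g$ to its strata, $\W$ is Riemann stratified.
\end{theorem}

\begin{proof}
Take for $g^*$ the restriction of $g_P$ to $T$. Convergence holds because $g_Q(X,Y)$ is continuous in $(Q,X,Y)$, and $T_PS_i\subseteq T$ by condition (A) in Theorem~\ref{thm:whitney}.
\end{proof}

\section{Discussion}\label{sec:disc}

The formula for the affine invariant metric was used only to see that closed balls in $\spd$ are compact. All the results therefore hold for any complete Riemannian metric on $\spd$. By Corollary~\ref{cor:closed} and Theorem~\ref{thm:topology}, closed $d_\W$-balls are compact as well. So $(\W,d_\W)$ is complete, and every finite sample in it has a Fr\'echet mean.

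Theorem~\ref{thm:whitney} answers the fifth of the open problems listed at the end of \citet{LGNH}. Their questions on whether geodesics are unique, and on which groves a geodesic can visit, concern the particular metric and are not addressed here.

\end{document}
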